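\documentclass[11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\e}{\varepsilon}
\newcommand{\CH}{\mathcal{C}([0,T],H)}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wto}{\rightharpoonup}

\title{A Pathwise Proof of Averaging for a Fully-Coupled Piecewise
Deterministic Markov Process in Infinite Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider Austin's spatial stochastic Hodgkin--Huxley model, in which a heat
equation with point sources is coupled to finitely many ion channels. Genadot
and Thieullen showed that the potential converges in law to that of an averaged
model when the transitions inside given classes of channel states are
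accelerated. We give a short, self-contained proof of their theorem, for any
number of classes. All the models are driven by the same Poisson processes, and
the limit is taken one sample path at a time. No Poisson equation, martingale or
tightness criterion is used. The argument gives almost sure convergence along any
sequence of scale parameters, includes the aggregated channel process, and needs
no differentiability of the jump rates.
\end{abstract}

\section{Introduction}

In the Hodgkin--Huxley description of a nerve fibre \cite{HH}, the membrane
potential is driven by currents that flow through voltage-dependent ion channels.
Austin \cite{Austin} studied a version in which each channel is a jump process
placed at a point of the axon. The channels act on the potential as point sources
in a heat equation, and the potential sets their jump rates. The pair is a
fully-coupled piecewise deterministic Markov process (PDMP) in infinite
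dimensions \cite{Davis,BR}.

Suppose that the channel states are grouped into classes and that the transitions
inside each class are accelerated by a factor $1/\e$. Genadot and Thieullen
\cite{GT} proved that, as $\e\to0$, the potential converges in law in
$\mathcal C([0,T],H^1_0)$ to the potential of an averaged PDMP, which records only
the class of each channel. Their proof obtains tightness from Aldous's criterion
and a finite-dimensional approximation. It identifies the limit through a Poisson
equation, which calls for the Fr\'echet regularity of its solution, the generator
and chain rule of \cite{BR}, and a martingale estimate. This is done first for one
class. The extension to several classes draws on results of Yin and Zhang
\cite{YZ} on aggregated Markov chains.

Later work on these models treats the fluctuations \cite{GT2} and, for one class
and mollified sources, quantitative bounds \cite{Genadot}. It also rests on the
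Poisson equation. In finite dimension, averaging with several classes is due to
Faggionato, Gabrielli and Ribezzi Crivellari \cite{FGR}. Kagan \cite{Kagan}
recently allowed general ergodic fast dynamics, for an ordinary differential
equation that does not act back on the jumps.

Our purpose is to prove the theorem of \cite{GT} by elementary means. The idea is
that a channel enters a given state as often as it leaves it, up to one unit. We
write these counts as time-changed Poisson processes and multiply by $\e$. The
strong law of large numbers then yields the equations of the invariant measure.
The slow jumps are driven by the same Poisson processes before and after
averaging, so they can be compared directly. Besides the law of large numbers, we
use the contraction principle, weak-$*$ compactness in $L^\infty(0,T)$ and Helly's
selection theorem. No result from the papers cited here is needed.

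Several of the ideas are borrowed. Random time changes are due to Kurtz, see
\cite[Chapter 6]{EK}, and are applied to ion channels in \cite{AET}. Dividing a
time-change equation by the fast rate is a device used for reaction networks by
Ball, Kurtz, Popovic and Rempala \cite[Section 2.3]{BKPR}, which is the work
closest to ours in method; see also \cite{KK}. Passing to weak limits of
occupation measures is Kurtz's approach to averaging \cite{Kurtz}, and a compact
set of pairs (trajectory, occupation density) appears in \cite{FGR}. For strong
convergence to a PDMP under a large-population scaling, see \cite{Huguet}. Our
contribution is to combine these ideas into a deterministic argument that handles
the point sources in the $H^1_0$ norm and identifies the fully-coupled slow jumps.

Section \ref{sec:model} presents the two models, a deterministic compactness
property and the theorem. Section \ref{sec:proof} contains the proof, Section
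\ref{sec:ex} an example and Section \ref{sec:end} some comments. A lemma on the
heat semigroup is proved in the appendix.

\subsection{Basic notations}

Let $I=[0,1]$ and $H=H^1_0(I)$, with $\|w\|_H^2=\int_I(w^2+w'^2)$, so that
$\sup_I|w|\le\|w\|_H$. The scalar product of $L^2(I)$ is $(\cdot,\cdot)$. The
functions $f_k=\sqrt2\sin(k\pi\,\cdot)$, $k\ge1$, form an orthonormal basis of
$L^2(I)$ and an orthogonal basis of $H$, with $\|f_k\|_H^2=1+k^2\pi^2$. The
Dirichlet heat semigroup, given by $e^{t\Delta}f_k=e^{-k^2\pi^2t}f_k$, is a
strongly continuous contraction semigroup on $H$.

We fix an integer $N\ge1$ and put $x_i=i/N$ for $1\le i\le N-1$. For $t>0$ let
\[
K_i(t)=e^{t\Delta}\delta_{x_i}=\sum_{k\ge1}e^{-k^2\pi^2t}f_k(x_i)f_k,
\qquad (K_i*h)(t)=\int_0^tK_i(t-s)h(s)\,ds .
\]
Given $u_0\in H$ and currents $J_i\in L^\infty(0,T)$, we say that $u\in\CH$ solves
$\partial_tu=\Delta u+\sum_iJ_i\delta_{x_i}$ if
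\begin{equation}\label{weak}
(u_t,\phi)=(u_0,\phi)+\int_0^t\Big[(u_s,\phi'')+\sum_iJ_i(s)\phi(x_i)\Big]ds
\end{equation}
for all $t\le T$ and all $\phi\in\mathcal C^2(I)$ vanishing at $0$ and $1$. This is
equivalent to
\begin{equation}\label{mild}
u_t=e^{t\Delta}u_0+\sum_i(K_i*J_i)(t),\qquad t\le T.
\end{equation}
Indeed, for $\phi=f_k$, \eqref{weak} is a scalar linear equation whose solution is
the $k$th coefficient of \eqref{mild}. The case of general $\phi$ follows by
density in $H$, since $(u_s,\phi'')=-(u_s',\phi')$.

We write $h_n\wto h$ when $(h_n)$ is bounded in $L^\infty(0,T)$ and converges
weak-$*$ to $h$. Every bounded sequence has a subsequence that converges in this
sense. If $h_n\wto h$ and continuous functions $\varphi_n$ converge uniformly to
$\varphi$, then $\varphi_nh_n\wto\varphi h$. A \emph{step path} is a
right-continuous, piecewise constant function with finitely many jumps on bounded
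intervals.

\section{Statement of the model and results}\label{sec:model}

\subsection{The spatial stochastic Hodgkin--Huxley model with two time scales}

The channel at $x_i$ has a state $r^\e_t(i)$ in a finite set
$E=E_1\sqcup\dots\sqcup E_l$, where $\e\in\,]0,1]$. In state $\xi$ and at potential
$y$, it carries the current $g_\xi(y)=c_\xi(v_\xi-y)/N$, where $c_\xi$ and $v_\xi$
are constants. The potential solves
\begin{equation}\label{dyn}
\partial_tu^\e_t=\Delta u^\e_t
+\sum_ig_{r^\e_t(i)}\big(u^\e_t(x_i)\big)\,\delta_{x_i}.
\end{equation}
A \emph{transition} is a triple $a=(i,\xi,\zeta)$ with $\xi\ne\zeta$. It takes
channel $i$ from $\xi$ to $\zeta$. We call it \emph{fast} if $\xi$ and $\zeta$ lie
in the same class $E_j$, and \emph{slow} otherwise. While $r^\e_t(i)=\xi$, its rate
is
\[
\e^{-1}\alpha_{\xi\zeta}\big(u^\e_t(x_i)\big)\ \text{ if $a$ is fast},\qquad
\alpha_{\xi\zeta}\big(u^\e_t(x_i)\big)\ \text{ if $a$ is slow},
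\]
for given functions $\alpha_{\xi\zeta}\ge0$. At other times its rate is zero. The
initial potential $u_0\in H$ and the initial configuration $q_0$ do not depend on
$\e$. The \emph{aggregated process} is defined by $\bar r^\e_t(i)=j$ when
$r^\e_t(i)\in E_j$, and its initial value is denoted by $\bar q_0$.

These data define a PDMP in the usual way \cite{Davis,BR}. Solve the equation with
the configuration frozen, let $\lambda_a(t)$ be the rate of $a$ along this
solution, and put $\Lambda_a(t)=\int_0^t\lambda_a$. The first jump falls in $dt$ and
is of type $a$ with probability
\begin{equation}\label{first}
\lambda_a(t)\,e^{-\sum_b\Lambda_b(t)}\,dt .
\end{equation}
The procedure then restarts from the current potential and the new configuration.

\subsection{Main assumptions and averaged equation}

We assume the following throughout.
\begin{itemize}
\item[(A1)] The functions $\alpha_{\xi\zeta}:\R\to\R_+$ are continuous.
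\item[(A2)] For each $j$ and each $y\in\R$, exactly one probability vector $\nu$ on
$E_j$ satisfies
\begin{equation}\label{inv}
\sum_{\zeta\in E_j\setminus\{\xi\}}
\big[\nu(\zeta)\alpha_{\zeta\xi}(y)-\nu(\xi)\alpha_{\xi\zeta}(y)\big]=0,
\qquad\xi\in E_j .
\end{equation}
This vector, denoted by $\mu_j(y,\cdot)$ and extended by zero to $E$, is locally
Lipschitz in $y$.
\end{itemize}
Both conditions follow from the hypotheses of \cite{GT}. There the rates and the
$\mu_j$ are Lipschitz with Lipschitz derivatives, the nonzero rates are bounded
above and away from zero, and $u_0$ is subject to further restrictions.

The averaged currents and rates are
\[
\bar g_j(y)=\sum_{\xi\in E_j}\mu_j(y,\xi)g_\xi(y),\qquad
\bar\alpha_{jk}(y)=\sum_{\xi\in E_j}\sum_{\zeta\in E_k}
\mu_j(y,\xi)\alpha_{\xi\zeta}(y)\quad(j\ne k).
\]
The \emph{averaged model} is the PDMP $(u,\bar r)$, started at $(u_0,\bar q_0)$, in
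which
\begin{equation}\label{av}
\partial_tu_t=\Delta u_t+\sum_i\bar g_{\bar r_t(i)}\big(u_t(x_i)\big)\,\delta_{x_i}
\end{equation}
and $\bar r_t(i)$ jumps from $j$ to $k$ at rate $\bar\alpha_{jk}(u_t(x_i))$.

\subsection{Uniform boundedness and compactness}

The next statement is deterministic. It does not depend on how often the channels
jump.

\begin{proposition}\label{prop:pde}
Let $T>0$. For every step path of configurations, equation \eqref{dyn} has exactly
one solution in $\CH$ starting from $u_0$. The same holds for \eqref{av} and every
step path of aggregated configurations. As the path varies, these solutions stay
in a fixed compact subset of $\CH$. In particular they are bounded by a common
constant $R$.
\end{proposition}

\begin{proof}
The functions $g_\xi$ and $\bar g_j$ are locally Lipschitz and bounded in absolute
value by $L(1+|y|)$ for some $L$. Put
\[
\|w\|_\beta=\sup_{t\le T}e^{-\beta t}\|w_t\|_H,\qquad
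\kappa(\beta)=\sum_i\int_0^Te^{-\beta t}\|K_i(t)\|_H\,dt .
\]
By Lemma \ref{lem} in the appendix, $\kappa(\beta)\to0$ as $\beta\to\infty$. By
\eqref{mild}, any solution $w$ satisfies
\[
\|w\|_\beta\le\|u_0\|_H+L\kappa(\beta)\,(1+\|w\|_\beta).
\]
Taking $\beta>0$ with $L\kappa(\beta)\le\frac12$ gives
$\sup_t\|w_t\|_H\le R:=e^{\beta T}(2\|u_0\|_H+1)$.

Now replace the argument $y$ of $g_\xi$ and $\bar g_j$ by its projection on
$[-R,R]$. The growth bound, and hence the bound $R$, still hold, so the set of
solutions is unchanged. The new functions have a global Lipschitz constant $L'$.
The right side of \eqref{mild} is then a contraction of
$(\CH,\|\cdot\|_{\beta'})$ as soon as $L'\kappa(\beta')<1$. This proves existence
and uniqueness.

Finally, the currents of any sequence of solutions are bounded by $L(1+R)$, so they
converge weak-$*$ along a subsequence. By \eqref{mild} and Lemma \ref{lem}, the
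solutions converge in $\CH$ along that subsequence.
\end{proof}

We write $\alpha^+$ for the maximum of all the $\alpha_{\xi\zeta}$ on $[-R,R]$.

\subsection{Main result and plan of the proof}

Let $\mathbb D_T$ be the Skorokhod space of c\`adl\`ag paths from $[0,T]$ to
$\{1,\dots,l\}^{N-1}$.

\begin{theorem}\label{main}
Assume {\rm(A1)} and {\rm(A2)}, and let $T>0$. As $\e\to0$, the pair
$(u^\e,\bar r^\e)$ converges in law in $\CH\times\mathbb D_T$ to the averaged model
$(u,\bar r)$.
\end{theorem}

The convergence of the first component is the main theorem of
\cite[Section 2.3.3]{GT}. The complements stated there are covered as well. By
Proposition \ref{prop:pde} the whole family $(u^\e)_{\e\in]0,1]}$ is tight, and the
limit $u$ is the unique solution, in the weak sense \eqref{weak}, of \eqref{av}
driven by $\bar r$. We deduce the theorem from a stronger statement.

\begin{proposition}\label{prop:as}
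The processes $(u^\e,r^\e)$ and $(u,\bar r)$ can be built on one probability space
in such a way that, for every $T>0$ and every sequence $\e_n\to0$,
\[
(u^{\e_n},\bar r^{\e_n})\longrightarrow(u,\bar r)
\quad\text{in }\CH\times\mathbb D_T,\text{ almost surely.}
\]
\end{proposition}

We first attach a Poisson clock to each transition. We then fix a realization of
the clocks and take a limit point. The fast clocks force it to solve the averaged
equation, and the slow clocks force it to have the jumps of $\bar r$.

\section{Proof of the main result}\label{sec:proof}

\subsection{Construction from common clocks}

For $w\in\CH$, bounded measurable weights $p=(p_t(i,\xi))$ and a transition
$a=(i,\xi,\zeta)$, set
\[
J_i[w,p](t)=\sum_{\xi\in E}p_t(i,\xi)\,g_\xi\big(w_t(x_i)\big),\qquad
A_a[w,p](t)=\int_0^tp_s(i,\xi)\,\alpha_{\xi\zeta}\big(w_s(x_i)\big)\,ds .
\]
The two models correspond to the weights
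\[
p^\e_t(i,\xi)=\one\{r^\e_t(i)=\xi\},\qquad
\bar p_t(i,\xi)=\mu_{\bar r_t(i)}\big(u_t(x_i),\xi\big).
\]
The currents in \eqref{dyn} and \eqref{av} are then $J_i[u^\e,p^\e]$ and
$J_i[u,\bar p]$. We abbreviate $A^\e_a=A_a[u^\e,p^\e]$ and $\bar A_a=A_a[u,\bar p]$.

In the averaged model we label the jumps by slow transitions. The transition
$a=(i,\xi,\zeta)$ has rate $\bar p_t(i,\xi)\alpha_{\xi\zeta}(u_t(x_i))$ and moves
$\bar r(i)$ from the class of $\xi$ to the class of $\zeta$. Summing these rates
over $\xi\in E_j$ and $\zeta\in E_k$ gives back the rate of the jump from $j$ to
$k$, so the labels do not change the law of $(u,\bar r)$. Let $Z^\e_a(t)$ and
$Z_a(t)$ count the transitions of type $a$ during $[0,t]$ in the original and in
the averaged model.

The following is the classical random time change representation. We prove it
because we need property (P).

\begin{proposition}\label{prop:clocks}
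Let $(Y_a)$ be independent Poisson processes of rate one, indexed by the
transitions. Each of the models has a version, built from $(Y_a)$, for which almost
surely and for all $t$,
\begin{equation}\label{clocks}
\begin{aligned}
Z^\e_a(t)&=Y_a\big(A^\e_a(t)/\e\big)&&\text{for fast $a$},\\
Z^\e_a(t)&=Y_a\big(A^\e_a(t)\big),\qquad Z_a(t)=Y_a\big(\bar A_a(t)\big)
&&\text{for slow $a$}.
\end{aligned}
\end{equation}
A given time is almost surely not a jump time. Moreover, almost surely:
\begin{itemize}
\item[\rm(P)] transitions occur one at a time, and whenever one occurs, its rate has
a strictly positive left limit at that time.
\end{itemize}
\end{proposition}

\begin{proof}
Consider one of the models, with $\lambda_a$ and $\Lambda_a$ as in \eqref{first}.
Let $\theta_a$ be the first point of $Y_a$, and let
$\tau_a=\inf\{t:\Lambda_a(t)\ge\theta_a\}$. If $\tau=\min_a\tau_a$ is finite, perform
at time $\tau$ the transition that attains the minimum. The $\tau_a$ are
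independent, with densities $\lambda_ae^{-\Lambda_a}$ on $\R_+$ and possibly an atom
at infinity. Hence, almost surely, those that are finite are distinct, avoid a
given time, and satisfy $\lambda_a(\tau_a)>0$. Furthermore, for $z_b\ge0$,
\[
\PP\big(\tau_a\in dt,\ \theta_b-\Lambda_b(t)>z_b\text{ for all }b\ne a\big)
=\lambda_a(t)\,e^{-\sum_b\Lambda_b(t)}\,dt\ \prod_{b\ne a}e^{-z_b}.
\]
So the first jump has the law \eqref{first}. Given its time and its type $a$, the
remainders $\theta_b-\Lambda_b(\tau)$, $b\ne a$, are independent standard
exponential variables. The later gaps of the clocks have not been used. Given the
first jump, the processes
$Y_b(\Lambda_b(\tau)+\cdot)-Y_b(\Lambda_b(\tau))$, including the one for $b=a$, are
therefore again independent Poisson processes of rate one. We repeat the
construction with them.

The resulting process has the required law and satisfies \eqref{clocks} and (P).
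Its jumps do not accumulate: by Proposition \ref{prop:pde}, at most
$\sum_aY_a(\alpha^+T/\e)$ of them occur before time $T$, where $\e=1$ for the
averaged model.
\end{proof}

Counting the entrances into a state and the exits from it gives
\begin{equation}\label{balance}
p^\e_t(i,\xi)-p^\e_0(i,\xi)
=\sum_{\zeta\ne\xi}\big[Z^\e_{(i,\zeta,\xi)}(t)-Z^\e_{(i,\xi,\zeta)}(t)\big].
\end{equation}
The same count for a class involves only slow transitions, and it is valid in both
models. Let $Z^\e$ and $Z$ denote the vectors of \emph{slow} counts. There is thus a
map $\Gamma$, depending only on $\bar q_0$, such that
\begin{equation}\label{Gamma}
\bar r^\e_t=\Gamma(Z^\e(t)),\qquad\bar r_t=\Gamma(Z(t)).
\end{equation}

\subsection{Identification of the limit}

\begin{proof}[Proof of Proposition \ref{prop:as} and Theorem \ref{main}]
Let $\e$ run through a sequence tending to $0$. Outside a null set, \eqref{clocks}
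and (P) hold for all these $\e$ and for the averaged model, $Z$ does not jump at
$T$, and $Y_a(z)/z\to1$ as $z\to\infty$ for every $a$. Since $Y_a$ is
nondecreasing, the last property gives
\begin{equation}\label{lln}
\e\,Y_a(z/\e)\longrightarrow z\quad\text{uniformly for $z$ in bounded subsets of }\R_+.
\end{equation}
We fix such a realization. The rest of the proof is deterministic.

\medskip\noindent
STEP 1 (A limit point). The $u^\e$ lie in a compact set and $0\le p^\e\le1$. The
slow counts $Z^\e_a$ are nondecreasing, integer-valued and at most $Y_a(\alpha^+T)$
on $[0,T]$, so Helly's theorem applies to them. Hence any subsequence has a further
subsequence along which
\[
u^\e\to\tilde u\ \text{ in }\CH,\qquad p^\e\wto\tilde p\ge0,\qquad
Z^\e(t)\to\tilde Z(t)\ \text{ for }t\in[0,T]\setminus S,
\]
where $\tilde Z$ is a nondecreasing step path with integer coordinates and $S$ is a
finite set. Put $\tilde r_t=\Gamma(\tilde Z(t))$ and
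$\tilde A_a=A_a[\tilde u,\tilde p]$. For $t\notin S$ we have $\bar r^\e_t=\tilde r_t$
once $\e$ is small.

The functions $g_\xi(u^\e_t(x_i))$ and $\alpha_{\xi\zeta}(u^\e_t(x_i))$ converge
uniformly in $t$. Therefore $J_i[u^\e,p^\e]\wto J_i[\tilde u,\tilde p]$, and
$A^\e_a(t)\to\tilde A_a(t)$ for all $a$ and $t$. Passing to the limit in
\eqref{weak}, we obtain
\begin{equation}\label{limpde}
\partial_t\tilde u=\Delta\tilde u+\sum_iJ_i[\tilde u,\tilde p]\,\delta_{x_i},
\qquad\tilde u_0=u_0 .
\end{equation}

\medskip\noindent
STEP 2 (The fast clocks). Multiply \eqref{balance} by $\e$ and let $\e\to0$. The
left side and the slow counts are bounded, so they disappear. For fast $a$,
\eqref{clocks} and \eqref{lln} give $\e Z^\e_a(t)\to\tilde A_a(t)$. Thus, for
$\xi\in E_j$ and all $t\le T$,
\[
\sum_{\zeta\in E_j\setminus\{\xi\}}
\big[\tilde A_{(i,\zeta,\xi)}(t)-\tilde A_{(i,\xi,\zeta)}(t)\big]=0 .
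\]
Differentiating in $t$ shows that, for almost every $t$, the restriction of
$\tilde p_t(i,\cdot)$ to $E_j$ solves \eqref{inv} with $y=\tilde u_t(x_i)$. Its total
mass is the weak-$*$ limit of $\one\{\bar r^\e_t(i)=j\}$, which equals
$\one\{\tilde r_t(i)=j\}$ by dominated convergence. Since $\tilde p\ge0$, (A2) gives
\begin{equation}\label{equil}
\tilde p_t(i,\xi)=\mu_{\tilde r_t(i)}\big(\tilde u_t(x_i),\xi\big)
\quad\text{for almost every }t .
\end{equation}
By \eqref{limpde}, $\tilde u$ is the solution of the averaged equation \eqref{av}
driven by the step path $\tilde r$.

\medskip\noindent
STEP 3 (The slow clocks). We show that $\tilde Z=Z$ on $[0,T[$. For slow $a$,
letting $\e\to0$ in \eqref{clocks} gives, with $Y_a(0-)=0$,
\begin{equation}\label{sandwich}
Y_a\big(\tilde A_a(t)-\big)\le\tilde Z_a(t)\le Y_a\big(\tilde A_a(t)\big),
\qquad t\notin S .
\end{equation}
By right-continuity, the upper bound holds for every $t<T$. In particular
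$\tilde Z(0)=0=Z(0)$. The upper bound will prevent $\tilde Z$ from jumping too
early, and the lower bound will prevent it from jumping too late.

Suppose that the two step paths differ somewhere in $[0,T[$, and let $\sigma>0$ be
the first time they do. Then $\tilde r=\bar r$ on $[0,\sigma[$, so $\tilde u=u$ on
$[0,\sigma]$ by Step 2 and the uniqueness in Proposition \ref{prop:pde}. By
\eqref{equil}, $\tilde A_a(\sigma)=\bar A_a(\sigma)$ for every $a$. The upper bound
in \eqref{sandwich} now gives, coordinate by coordinate,
\[
Z(\sigma-)=\tilde Z(\sigma-)\le\tilde Z(\sigma)\le Z(\sigma).
\]
As $\tilde Z(\sigma)\ne Z(\sigma)$, the path $Z$ jumps at $\sigma$. By (P), a single
coordinate $a=(i,\xi,\zeta)$ jumps, and by one unit. Hence
$\tilde Z(\sigma)=Z(\sigma-)$.

For $t>\sigma$ close to $\sigma$ we therefore have $\tilde Z=Z(\sigma-)$ and
$\tilde r=\bar r_{\sigma-}$ on $[\sigma,t]$, and by \eqref{equil},
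\[
\tilde A_a(t)-\bar A_a(\sigma)=\int_\sigma^t
\mu_{\bar r_{\sigma-}(i)}\big(\tilde u_s(x_i),\xi\big)\,
\alpha_{\xi\zeta}\big(\tilde u_s(x_i)\big)\,ds>0 .
\]
Indeed, the integrand is continuous and nonnegative, and it is positive at
$s=\sigma$ by (P), because $\tilde u_\sigma=u_\sigma$. For such a $t$ outside $S$,
the lower bound in \eqref{sandwich} yields
\[
Z_a(\sigma-)=\tilde Z_a(t)\ge Y_a\big(\bar A_a(\sigma)\big)=Z_a(\sigma-)+1,
\]
a contradiction.

\medskip\noindent
STEP 4 (Conclusion). Since $\tilde r=\bar r$ on $[0,T[$, uniqueness gives
$\tilde u=u$. Steps 1--3 are valid for any horizon, and we apply them with $T+1$.
Every subsequence then has a further subsequence along which $u^\e\to u$ in $\CH$
and $Z^\e(t)\to Z(t)$ for all but finitely many $t\le T+1$. The counts are monotone
and integer-valued, and $Z$ makes one transition at a time and none at $T$. So for
small $\e$, the path $Z^\e$ makes on $[0,T]$ the same transitions as $Z$, in the same
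order, at times that converge to those of $Z$. By \eqref{Gamma},
$\bar r^\e\to\bar r$ in $\mathbb D_T$.

The limit $(u,\bar r)$ does not depend on the subsequence, so the whole sequence
converges. This proves Proposition \ref{prop:as}. Almost sure convergence implies
convergence in law, and the sequence $\e\to0$ was arbitrary, so Theorem \ref{main}
follows.
\end{proof}

\section{Example}\label{sec:ex}

Take the sodium channel of \cite[Section 4]{GT}. A state is a pair
$(m,h)\in\{0,1,2,3\}\times\{0,1\}$, and its class is $h$. The fast variable $m$
increases by one at rate $(3-m)a_m/\e$ and decreases by one at rate $mb_m/\e$. The
slow variable $h$ goes from $0$ to $1$ at rate $a_h$ and back at rate $b_h$. Only the
state $(3,1)$ conducts. The classical rate functions are
\[
a_m(y)=\frac{0.1\,(25-y)}{e^{2.5-0.1y}-1},\quad b_m(y)=4e^{-y/18},\quad
a_h(y)=0.07e^{-y/20},\quad b_h(y)=\frac1{e^{3-0.1y}+1},
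\]
with $a_m(25)=1$. They are smooth and positive. Three of them are unbounded, which
(A1) allows. In each class, the solution of \eqref{inv} is the binomial law with
parameters $3$ and $m_\infty=a_m/(a_m+b_m)$, so (A2) holds. Theorem \ref{main}
therefore applies without any modification of the rates, and the averaged model is
given by
\[
\bar g_0=0,\qquad
\bar g_1(y)=\frac{c_{\rm Na}}N\,m_\infty(y)^3\,(v_{\rm Na}-y),\qquad
\bar\alpha_{01}=a_h,\qquad\bar\alpha_{10}=b_h .
\]

\section{Concluding remarks}\label{sec:end}

The only estimate on the heat equation that we use is $K_i\in L^1([0,T],H)$. The
proof is unchanged for channels at arbitrary interior points of $I$, or for any
positive diffusion coefficient. In the all-fast case $l=1$ there are no slow
transitions, and Steps 1 and 2 already identify the limit.

The argument rests on compactness and gives no speed of convergence. For error
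bounds and fluctuations, we refer to the Poisson equation method of
\cite{GT,GT2,Genadot}.

\appendix

\section{A lemma on the semigroup $e^{t\Delta}$}

\begin{lemma}\label{lem}
Each $K_i$ belongs to $L^1([0,T],H)$. For $h\in L^\infty(0,T)$ we have
$K_i*h\in\CH$, and $h_n\wto h$ implies $K_i*h_n\to K_i*h$ in $\CH$.
\end{lemma}

\begin{proof}
Since $f_k^2\le2$ and $ze^{-z}\le1$,
\[
\|K_i(t)\|_H^2\le4\sum_{k\ge1}k^2\pi^2e^{-2k^2\pi^2t}
\le\frac4t\sum_{k\ge1}e^{-k^2\pi^2t}
\le\frac4t\int_0^\infty e^{-\pi^2z^2t}\,dz=\frac{2}{\sqrt\pi}\,t^{-3/2}.
\]
So $\|K_i(t)\|_H=O(t^{-3/4})$, which is integrable on $[0,T]$.

We prove the other two claims for every kernel $K\in L^1([0,T],H)$. If
$K=\one_{[0,b]}\,\phi$ with $\phi\in H$, then
\[
(K*h_n)(t)=\phi\int_{(t-b)^+}^th_n(s)\,ds .
\]
These functions are equi-Lipschitz and converge pointwise to $K*h$, hence
uniformly. Linear combinations of such kernels are dense in $L^1([0,T],H)$. The
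general case follows from the bound
$\sup_t\|(K*h)(t)\|_H\le\|K\|_{L^1([0,T],H)}\|h\|_\infty$.
\end{proof}

\end{document}
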